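\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Isometries between the boundaries of convex bodies]{On the extension of isometries between the boundaries of convex bodies in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 46B20, 46B09, 52A21.}
\keywords{Tingley's problem; Mazur--Ulam property; Mankiewicz's theorem; convex bodies; concentration of measure}

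\begin{abstract}
We prove that every surjective isometry between the boundaries of two bounded convex bodies in arbitrary real normed spaces extends to a surjective affine isometry between the spaces. The case of two unit balls is the recent solution to Tingley's problem. We also show that the same conclusion holds for a surjective isometry from a unit sphere onto the boundary of any bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

Following L. Cheng and Y. Dong \cite{CD}, a Banach space $X$ is said to have the \emph{Mazur--Ulam property} when each isometry from its unit sphere $S(X)$ onto the unit sphere of a Banach space is the restriction of a surjective real linear isometry. The question whether all Banach spaces have this property goes back to D. Tingley \cite{Ti}.

For a long time the answers came one class at a time. M. Mori and N. Ozawa treated unital C$^*$-algebras and real von Neumann algebras \cite{MO}. J. Becerra-Guerrero, M. Cueto-Avellaneda, F.J. Fern\'andez-Polo and A.M. Peralta established the property for every JBW$^*$-triple other than a Cartan factor of rank two \cite{BCFP}, and O.F.K. Kalenda and A.M. Peralta removed this exception \cite{KP}. T. Banakh settled the two-dimensional case \cite{Ba}. Finally, a preprint of OpenAI dated September 2026 solves Tingley's problem for all Banach spaces \cite{OAI}.

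One of the basic tools in this area, Mankiewicz's theorem \cite{Ma}, is not a statement about balls: it extends surjective isometries between arbitrary convex bodies (see \cite{WLT} for a recent strengthening). It is natural to ask whether the boundary of a convex body already suffices. In finite dimension this is the subject of work of J. Nakamura and R. Tanaka \cite{NT}, whose method rests on integrals of Jacobians. The proof in \cite{OAI} works in any dimension, but it uses the spheres in an essential way. The two centres are known in advance to correspond, and the final estimates use that every point of the boundary is at distance one from the centre. Neither fact is available when the shape of the body is unrelated to the norm.

The purpose of this note is to answer the question in full. Our principal result (Theorem \ref{t main}) is that \emph{every surjective isometry between the boundaries of two bounded convex bodies in real normed spaces extends to a surjective affine isometry between the spaces}. Nothing is assumed about the dimension, the norms, or the symmetry or regularity of the bodies. The theorem contains the main results of \cite{BCFP} and \cite{OAI}, and its proof does not use them. We also strengthen the Mazur--Ulam property in a second way, by allowing the target to be the boundary of an arbitrary bounded open set (Corollary \ref{c sphere}).

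In section \ref{sec:2} we introduce a function $m(p,q)$, which measures how far an interior point $q$ of one body is from playing the role of an interior point $p$ of the other, and we show that it is attained along a chord. The fixed point argument used there is taken from \cite{OAI}. Section \ref{sec:3} contains the new ingredient: $m$ satisfies Jensen's inequality, up to an arbitrarily small error, under small and highly concentrated Gaussian perturbations. In section \ref{sec:4} we apply this inequality along a martingale ending at the boundary, which proves the theorem in infinite dimension. A short volume argument, in the spirit of \cite{NT} and \cite{BI,Iv}, covers the finite-dimensional case, for which we claim no priority.

\section{Background on convex bodies and their chords}\label{sec:2}

All spaces are real and non-zero; complex spaces are regarded as real ones. We write $\BB_X$ for the closed unit ball of $X$. A \emph{convex body} is a closed convex set with non-empty interior, and its boundary carries the distance given by the norm. We shall need two classical results.

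\begin{theorem}\label{t Mank}\cite{Ma}
A surjective isometry between convex bodies in two normed spaces extends to a surjective affine isometry between the spaces.
\end{theorem}

For a bounded set $H$, let $\chi(H)$ be the infimum of those $d>0$ for which $H$ can be covered by finitely many sets of diameter at most $d$.

\begin{theorem}\label{t Darbo}\cite{Da}
Let $C$ be a non-empty, closed, bounded and convex subset of a Banach space, and let $T:C\to C$ be continuous. If there is $\kappa<1$ such that $\chi(T(H))\leq \kappa\chi(H)$ for all $H\subseteq C$, then $T$ has a fixed point.
\end{theorem}

From now on $K\subset X$ and $L\subset Y$ are bounded convex bodies in normed spaces, and $\Delta:\partial K\to\partial L$ is a surjective isometry. After two translations and a common dilation we may assume that, for some $0<r\leq 1$,
$$r\BB_X\subseteq K\subseteq \BB_X,\qquad r\BB_Y\subseteq L\subseteq \BB_Y .$$
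Let $k$ and $\ell$ be the Minkowski functionals of $K$ and $L$. They are convex and $\frac1r$-Lipschitz, they dominate the norms, and $\partial K=\{k=1\}$, $\partial L=\{\ell=1\}$.

Write each $a\in X$ as $a=k(a)\bar a$ with $\bar a\in\partial K$, and put
$$F(a)=k(a)\Delta(\bar a),\qquad e(a)=|k(a)-1|,\qquad \Lambda=3/r .$$
Then $F:X\to Y$ is a bijection extending $\Delta$, and $\ell\circ F=k$. If $k(a)\geq k(b)$, we have
$$\|F(a)-F(b)\|\leq k(a)-k(b)+\|k(b)\bar a-b\|\leq 2(k(a)-k(b))+\|a-b\|.$$
Thus $F$ is $\Lambda$-Lipschitz, and so is $F^{-1}$ by symmetry. Since $\|a-\bar a\|$ and $\|F(a)-\Delta(\bar a)\|$ are at most $e(a)$, we also have
\begin{equation}\label{eq almost}
\big|\,\|F(a)-F(b)\|-\|a-b\|\,\big|\leq 2e(a)+2e(b)\qquad(a,b\in X).
\end{equation}

For $p\in X$ and $q\in Y$ we define
$$m(p,q)=\sup_{y\in\partial K}\big|\,\|y-p\|-\|\Delta(y)-q\|\,\big| .$$
This function is $1$-Lipschitz in each variable, and $m(a,\Delta(y))=\|a-y\|$ for $y\in\partial K$. Hence
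\begin{equation}\label{eq m boundary}
\big|\,m(a,F(b))-\|a-b\|\,\big|\leq 2e(b)\qquad(a,b\in X).
\end{equation}

\begin{lemma}\label{l criterion}
Suppose that $X$ and $Y$ are complete, that $\inf_{q\in L}m(p,q)=0$ for every $p\in\inte K$, and that $\inf_{p\in K}m(p,q)=0$ for every $q\in\inte L$. Then $\Delta$ extends to a surjective affine isometry from $X$ onto $Y$.
\end{lemma}

\begin{proof}
Define $J_K:K\to\ell_\infty(\partial K)$ and $J_L:L\to\ell_\infty(\partial K)$ by $J_K(p)=(\|y-p\|)_y$ and $J_L(q)=(\|\Delta(y)-q\|)_y$. For distinct $p,p'\in K$, the last point $y$ of $K$ on the ray from $p$ through $p'$ satisfies $\|y-p\|-\|y-p'\|=\|p-p'\|$. So $J_K$ is an isometric embedding, and likewise $J_L$. Their ranges are closed, and $\|J_K(p)-J_L(q)\|=m(p,q)$. The hypotheses give $J_K(K)=J_L(L)$. Therefore $J_L^{-1}J_K$ is an isometry from $K$ onto $L$. It extends $\Delta$, and Theorem \ref{t Mank} applies.
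\end{proof}

It will be convenient to work under the following assumption.
\begin{itemize}
\item[$(\mathcal A)$] $X$ and $Y$ are complete, and the supremum defining $m(p,q)$ is attained for all $p\in X$ and $q\in Y$.
\end{itemize}

\begin{lemma}\label{l ultra}
In order to extend $\Delta$ to a surjective affine isometry we may assume $(\mathcal A)$, at the cost of replacing $X$ and $Y$ with larger spaces.
\end{lemma}

\begin{proof}
Let $X_{\mathcal U}$ and $Y_{\mathcal U}$ be the ultrapowers along a free ultrafilter $\mathcal U$ on $\mathbb N$; they are complete. The formula $[a_n]\mapsto\lim_{\mathcal U}k(a_n)$ gives the Minkowski functional of a bounded convex body $K_{\mathcal U}$, whose boundary consists of the classes of sequences in $\partial K$. Define $L_{\mathcal U}$ in the same way. Applying $\Delta$ termwise we get an isometry $\Delta_{\mathcal U}$ from $\partial K_{\mathcal U}$ onto $\partial L_{\mathcal U}$. Given $[p_n]$ and $[q_n]$, choose $y_n\in\partial K$ attaining $m(p_n,q_n)$ up to $1/n$. Then $[y_n]$ attains the corresponding supremum for $\Delta_{\mathcal U}$, so $(\mathcal A)$ holds.

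The affine hull of $\partial K$ is $X$, and that of $\partial L$ is $Y$. Consequently an affine isometry extending $\Delta_{\mathcal U}$ maps $X$ onto $Y$.
\end{proof}

The next result is due to OpenAI when $K$ and $L$ are balls and $(p,q)=(ty,t\Delta(y))$ is a pair of maximal defect \cite[section 4]{OAI}. We follow that argument, except that the invariant set is obtained here as a maximal convex subset of the sphere.

\begin{proposition}\label{p aligned}
Assume $(\mathcal A)$. Let $p\in\inte K$ and $q\in\inte L$ satisfy $m(p,q)>0$. Then there exist $x,z\in\partial K$ such that
$$p\in[x,z],\qquad q\in[\Delta(x),\Delta(z)],\qquad \|z-p\|-\|\Delta(z)-q\|=m(p,q).$$
\end{proposition}

\begin{proof}
Put $M=m(p,q)$ and $D(y)=\|y-p\|-\|\Delta(y)-q\|$, so that $|D|\leq M$ on $\partial K$. Let us say that $p$ is \emph{between} $x$ and $z$ if $\|x-z\|=\|x-p\|+\|p-z\|$. For $x,z\in\partial K$, the triangle inequality gives:
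\begin{enumerate}
\item[$(a)$] if $p$ is between $x$ and $z$, then $D(x)+D(z)\leq0$;
\item[$(b)$] if $q\in[\Delta(x),\Delta(z)]$, then $D(x)+D(z)\geq0$, and equality implies that $p$ is between $x$ and $z$.
\end{enumerate}
We also recall that, for $u,w\in S(X)$ and $\alpha,\beta>0$, the equality $\|\alpha u+\beta w\|=\alpha+\beta$ holds if and only if $u$ and $w$ have a common norming functional.

For $u\in S(X)$ let $x(u)$ be the point of $\partial K$ on the ray $p+\RR^+u$. Let $z(u)\in\partial K$ be determined by $q\in[\Delta(x(u)),\Delta(z(u))]$, and set
$$T(u)=\frac{p-z(u)}{\|p-z(u)\|},\qquad \Omega=\{u\in S(X):D(x(u))=-M\}.$$
The map $T$ is continuous, because the Minkowski functionals of $K-p$ and $L-q$ are. By $(\mathcal A)$ and $(a)$, the set $\Omega$ is non-empty. If $u\in\Omega$, then $(b)$ yields $D(z(u))=M$ and $\|u+T(u)\|=2$. Moreover, every $w\in S(X)$ with $\|w+T(u)\|=2$ lies in $\Omega$, by $(a)$ applied to $x(w)$ and $z(u)$.

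Fix $u_0\in\Omega$, and let $C$ be a maximal convex subset of $S(X)$ containing $T(u_0)$. Then $C$ is closed and $C\subseteq\Omega$. We claim that $T(C)\subseteq C$. Take $u,w\in C$ and put $u_t=(1-t)u+tw$, with $0<t<1$. A functional norming both $u_t$ and $T(u_t)$ also norms $w$, so $\|w+T(u_t)\|=2$. Letting $t\to0$ we see that $[w,T(u)]\subseteq S(X)$ for all $w\in C$. By maximality, $T(u)\in C$.

For $u\in C$ write $x=x(u)$, $z=z(u)$, $a=\|x-p\|$ and $b=\|z-p\|$. Then
$$\Delta(z)-q=-\mu\,(\Delta(x)-q),\qquad\text{where }\mu=\frac{b-M}{a+M}.$$
Marking with a prime the data of a second point $u'\in C$, we obtain
\begin{align*}
\|x-x'\|&\leq a\|u-u'\|+|a-a'|,\\
\|z-z'\|&\leq \mu\|x-x'\|+2|\mu-\mu'|,\\
b\,\|T(u)-T(u')\|&\leq\|z-z'\|+|b-b'| .
\end{align*}
The numbers $a$ and $b$ lie in $[\operatorname{dist}(p,\partial K),2]$, and $a\mu/b\leq\kappa:=2/(2+M)<1$. Hence, for a constant $c$ independent of $u$ and $u'$,
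$$\|T(u)-T(u')\|\leq\kappa\|u-u'\|+c\,(|a-a'|+|b-b'|).$$
Any finite cover of a subset $H$ of $C$ can be refined to a finite cover on whose members $a$ and $b$ oscillate as little as we wish. Thus $\chi(T(H))\leq\kappa\chi(H)$. Theorem \ref{t Darbo} provides $u\in C$ with $T(u)=u$, and the points $x(u)$ and $z(u)$ have the required properties.
\end{proof}

\section{Gaussian vectors near the boundary}\label{sec:3}

A \emph{$\sigma$-Lipschitz random vector} in a Banach space is a random vector $Z=Z(\gamma)$, where $\gamma$ is a standard Gaussian vector in some Euclidean space $\RR^n$ and $Z(\cdot)$ is $\sigma$-Lipschitz. No constant below will depend on $n$. The \emph{spread} of $Z$ is
$$s(Z)=\EE\|Z-Z'\|,$$
where $Z'$ is an independent copy of $Z$. Note that $\EE\|Z-\EE Z\|\leq s(Z)$. By the Gaussian Poincar\'e inequality (see \cite{Le}), a real $\sigma$-Lipschitz random variable $\varphi$ satisfies $\EE|\varphi-\EE\varphi|\leq\sigma$. In particular,
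\begin{equation}\label{eq conc}
\text{if $W$ is $\sigma$-Lipschitz in $X$ and $\EE k(W)=1$, then }\EE e(W)\leq\sigma/r .
\end{equation}
Thus a single scalar condition places a random vector close to $\partial K$, where $F$ is almost isometric.

Throughout this section we assume $(\mathcal A)$, we fix $0<\eta<\frac15$, and we put
$$s_0=r^5\eta^3/36 .$$
For the next two results we also fix $x,z\in\partial K$, $w\in X$ and $R\geq2$ such that
\begin{equation}\label{eq deep}
k\Big(\frac{x+z}2\Big)\leq1-2\eta,\quad \ell\Big(\frac{\Delta(x)+\Delta(z)}2\Big)\leq1-2\eta,\quad \|w-(x-z)\|\leq s_0 .
\end{equation}
Let $P=z+Rw$. For a Lipschitz random vector $Z$ in $Y$ we set
$$\Phi(Z)=\EE\, m(P,Z)+\|\EE Z-\Delta(z)\| ,$$
and we call $Z$ \emph{admissible} if $s(Z)\leq s_0$ and $\ell\big(\frac{\EE Z+\Delta(z)}2\big)\leq1-\eta$. Since $m(P,Z)\geq\|P-z\|-\|Z-\Delta(z)\|$, we always have
\begin{equation}\label{eq apriori}
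\Phi(Z)\geq\|P-z\|-s(Z).
\end{equation}

Our aim is to remove the term $s(Z)$ from \eqref{eq apriori}. We shall move $Z$ back and forth along the chord, by a translation in $Y$ and by a homothety in $X$. Each move begins or ends near the boundary, so the spread can be carried from one space to the other. Up to small errors neither move increases $\Phi$, while the homothety reduces the spread.

\begin{lemma}\label{l cycle}
For each admissible $\sigma$-Lipschitz random vector $Z$ there is a $\Lambda^2\sigma$-Lipschitz random vector $Z^+$ in $Y$ such that $\ell\big(\frac{\EE Z^++\Delta(z)}2\big)\leq1-\eta$,
$$s(Z^+)\leq\Big(1-\frac1{2R}\Big)s(Z)+4\Lambda^2\sigma,\quad\text{and}\quad \Phi(Z^+)\leq\Phi(Z)+4\Lambda^2\sigma .$$
\end{lemma}

\begin{proof}
\emph{Step 1: the translation.} Put $\zeta=Z-\EE Z$ and $c_t=\Delta(z)+\frac t2(\EE Z-\Delta(z))$ for $0\leq t\leq1$. Jensen's inequality gives $\EE\ell(c_0+\zeta)\geq1$, and admissibility gives
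$$\EE\ell(c_t+\zeta)\leq1-t\eta+s_0/r .$$
So we can choose $t\in[0,s_0/(r\eta)]$ for which $Z_1=c_t+\zeta$ satisfies $\EE\ell(Z_1)=1$. Clearly $s(Z_1)=s(Z)$. Since $c_t$ lies on the segment $[\EE Z,\Delta(z)]$ and $m$ is $1$-Lipschitz in its second variable,
\begin{equation}\label{eq translation}
\Phi(Z_1)\leq\Phi(Z).
\end{equation}
As $c_1\in L$, we have $\EE\|Z_1-\Delta(z)\|\leq2t+s_0\leq3s_0/(r\eta)$. The $\Lambda\sigma$-Lipschitz random vector $W=F^{-1}(Z_1)$ therefore satisfies $\EE\|W-z\|\leq r^3\eta^2/4$.

\emph{Step 2: the homothety.} For $\frac12\leq\tau\leq\frac32$ put $x_\tau=z+\tau(x-z)$ and
$$W_\tau=\Big(1-\frac\tau R\Big)W+\frac\tau R\,P=z+\tau w+\Big(1-\frac\tau R\Big)(W-z).$$
Then $\EE\|W_\tau-x_\tau\|\leq\frac32s_0+r^3\eta^2/4\leq r^3\eta^2/3$. With $\delta=r^2\eta/12$, it follows that $|\EE k(W_\tau)-k(x_\tau)|\leq4\eta\delta$. On the other hand $k(x_{1/2})\leq1-2\eta$ and $k(x_1)=1$, so by convexity
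$$k(x_{1-\delta})\leq1-4\eta\delta,\qquad k(x_{1+\delta})\geq1+4\eta\delta .$$
Hence there is $\tau\in[1-\delta,1+\delta]$ with $\EE k(W_\tau)=1$. We fix it and define $Z^+=F(W_\tau)$, which is $\Lambda^2\sigma$-Lipschitz. We have $\EE\|W_\tau-x\|\leq r^3\eta^2/3+2\delta\leq r^2\eta/2$, and so $\|\EE Z^+-\Delta(x)\|\leq3r\eta/2$. By \eqref{eq deep},
$$\ell\Big(\frac{\EE Z^++\Delta(z)}2\Big)\leq1-2\eta+\frac{3\eta}4\leq1-\eta .$$

\emph{Step 3: the estimates.} The variable $k(W)=\ell(Z_1)$ is $\sigma/r$-Lipschitz and has mean one. Together with \eqref{eq conc} for $W_\tau$, this gives
$$\omega:=\EE e(W)+\EE e(W_\tau)\leq(1+\Lambda)\sigma/r\leq\Lambda^2\sigma .$$
Applying \eqref{eq almost} to independent copies, we get
$$s(W)\leq s(Z_1)+4\EE e(W),\qquad s(Z^+)\leq s(W_\tau)+4\EE e(W_\tau).$$
Since $s(W_\tau)=(1-\tau/R)s(W)$ and $\tau\geq\frac12$, the bound for $s(Z^+)$ follows.

Finally, let $\lambda=\EE\|W_\tau-W\|$. As $W_\tau\in[W,P]$, we have $\EE\|W_\tau-P\|=\EE\|W-P\|-\lambda$. Thus \eqref{eq m boundary} and \eqref{eq almost} give, respectively,
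$$\EE\,m(P,Z^+)\leq\EE\,m(P,Z_1)-\lambda+2\omega,\qquad \|\EE Z^+-\EE Z_1\|\leq\lambda+2\omega .$$
Therefore $\Phi(Z^+)\leq\Phi(Z_1)+4\omega$, and \eqref{eq translation} completes the proof.
\end{proof}

\begin{proposition}\label{p contraction}
For each $\varepsilon>0$ there is $\sigma>0$, depending only on $r,\eta,R$ and $\varepsilon$, such that $\Phi(Z)\geq\|P-z\|-\varepsilon$ for every admissible $\sigma$-Lipschitz random vector $Z$.
\end{proposition}

\begin{proof}
Choose $j\geq1$ with $(1-\frac1{2R})^js_0\leq\varepsilon/3$, and then $\sigma>0$ with
$$4\sigma\sum_{i=1}^j\Lambda^{2i}\leq\min\Big\{\frac\varepsilon3,\frac{s_0}{2R}\Big\}.$$
We can apply Lemma \ref{l cycle} $j$ times in succession, because the second bound keeps all spreads at most $s_0$. The last vector $\widetilde Z$ satisfies $s(\widetilde Z)\leq2\varepsilon/3$ and $\Phi(\widetilde Z)\leq\Phi(Z)+\varepsilon/3$. Now apply \eqref{eq apriori} to $\widetilde Z$.
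\end{proof}

Since the norm of $X$ need not be smooth, the direction $w$ has to be chosen with some care.

\begin{lemma}\label{l smoothing}
Let $\xi=A\gamma$, where $A:\RR^n\to X$ is linear, and suppose that $\EE\|\xi\|\leq1$. For each $u\in X$ and $t>0$ there exists $w\in X$ such that
$$\|w-u\|+\big(\EE\|tw-\xi\|-t\|w\|\big)\leq2t^{-1/2}.$$
Both summands are non-negative.
\end{lemma}

\begin{proof}
The last assertion is Jensen's inequality. Let $\xi'$ be an independent copy of $\xi$, and consider the random choice $w=u+t^{-1/2}\xi'$. Then $tw=tu+\sqrt t\,\xi'$, while $tw-\xi$ has the same law as $tu+\sqrt{t+1}\,\xi'$. The mean over $\xi'$ of the left-hand side is thus at most $t^{-1/2}+\sqrt{t+1}-\sqrt t<2t^{-1/2}$. Some value of $\xi'$ gives the desired $w$.
\end{proof}

We can now prove the announced version of Jensen's inequality.

\begin{theorem}\label{t Jensen}
For each $\varepsilon>0$ there is $\sigma>0$, depending only on $r,\eta$ and $\varepsilon$, with the following property. Suppose that $k(p)\leq1-4\eta$ and $\ell(q)\leq1-4\eta$. Let $\xi=A\gamma$ be as in Lemma \ref{l smoothing}, and let $\zeta=\zeta(\gamma)$ be a $\sigma$-Lipschitz random vector in $Y$ with $\EE\zeta=0$ and $s(\zeta)\leq s_0$. Then
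$$\EE\,m(p+\xi,q+\zeta)\geq m(p,q)-\varepsilon .$$
\end{theorem}

\begin{proof}
Choose $R\geq2$ with $4(R-1)^{-1/2}\leq\min\{\varepsilon/2,s_0\}$, and take the number $\sigma$ given by Proposition \ref{p contraction} for $\varepsilon/2$.

We may assume that $m(p,q)>0$. Let $x$ and $z$ be given by Proposition \ref{p aligned}. The chord $[x,z]$ contains $p$, and its midpoint is a convex combination of $p$ and one endpoint in which $p$ has weight at least $\frac12$. The same is true of $[\Delta(x),\Delta(z)]$ and $q$. So the first two conditions in \eqref{eq deep} hold.

Write $u=x-z$ and $p=z+\beta u$, with $0<\beta<1$. Let $w$ be given by Lemma \ref{l smoothing} for $t=R-\beta$. Then $\|w-u\|\leq s_0$, which is the third condition in \eqref{eq deep}. Put $P=z+Rw$. Since $Z=q+\zeta$ is admissible, Proposition \ref{p contraction} yields
$$\EE\,m(P,q+\zeta)\geq\|P-z\|-\|q-\Delta(z)\|-\varepsilon/2 .$$
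On the other hand, $P-p-\xi=(tw-\xi)+\beta(w-u)$ and $\|P-z\|=t\|w\|+\beta\|w\|$. Hence
\begin{align*}
\|P-z\|-\EE\|P-p-\xi\|&\geq\beta\|u\|-2\|w-u\|-\big(\EE\|tw-\xi\|-t\|w\|\big)\\
&\geq\|p-z\|-\varepsilon/2 .
\end{align*}
As $m(p+\xi,q+\zeta)\geq m(P,q+\zeta)-\|P-p-\xi\|$, we conclude that
$$\EE\,m(p+\xi,q+\zeta)\geq\|p-z\|-\|q-\Delta(z)\|-\varepsilon=m(p,q)-\varepsilon .\qedhere$$
\end{proof}

\section{Extension of isometries between boundaries}\label{sec:4}

Infinite dimensionality enters only through Dvoretzky's theorem \cite{Dv}, in the following form: if $X$ is infinite-dimensional, then for each $n$ there is a linear map $A_0:\RR^n\to X$ with $|v|\leq\|A_0v\|\leq2|v|$ for all $v\in\RR^n$.

\begin{proposition}\label{p infinite}
Assume $(\mathcal A)$, and suppose that $X$ is infinite-dimensional. Then $\inf_{q\in L}m(p,q)=0$ for every $p\in\inte K$.
\end{proposition}

\begin{proof}
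Fix $0<\eta<\frac15$, let $s_0$ be as in section \ref{sec:3}, and put $\theta=1-5\eta$. Choose an integer $N\geq4$ with $4\Lambda/\sqrt N\leq s_0$. Let $\sigma$ be given by Theorem \ref{t Jensen} for $\varepsilon=\eta/N$.

Take $A_0$ as above. The function $t\mapsto\EE k(p+tA_0\gamma)$ is continuous, is smaller than one at $t=0$, and tends to infinity. So some positive multiple $A$ of $A_0$ satisfies $\EE k(p+A\gamma)=1$. Then $\EE\|A\gamma\|\leq2$, and consequently $\|A\|\leq4/\EE|\gamma|$. By taking $n$ large we may assume that
$$\Lambda\|A\|\leq\sigma,\qquad \frac{2\|A\|}r+\frac{2N\|A\|}{r\eta}\leq\eta .$$

Write $\gamma=(\gamma_1+\dots+\gamma_N)/\sqrt N$, where the $\gamma_i$ are independent standard Gaussian vectors in $\RR^n$. Let $\EE_i$ denote conditional expectation with respect to $\gamma_1,\dots,\gamma_i$, and set
$$W=p+A\gamma,\qquad p_i=\EE_iW,\qquad q_i=\EE_iF(W)\qquad(0\leq i\leq N).$$
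Thus $p_0=p$, $p_N=W$ and $q_N=F(W)$. By convexity, both $k(p_i)$ and $\ell(q_i)$ are at most $\EE_ik(W)$. In particular $q_0\in L$.

Let $1\leq i\leq N$, and fix the values of $\gamma_1,\dots,\gamma_{i-1}$. As a function of $\gamma_i$, the increment $\xi=\theta(p_i-p_{i-1})=\theta A\gamma_i/\sqrt N$ is linear, with $\EE\|\xi\|\leq2/\sqrt N\leq1$. The increment $\zeta=\theta(q_i-q_{i-1})$ has mean zero and satisfies
$$\|\zeta(\gamma_i)-\zeta(\gamma_i')\|\leq\Lambda\|A(\gamma_i-\gamma_i')\|/\sqrt N .$$
So it is $\sigma$-Lipschitz, and $s(\zeta)\leq4\Lambda/\sqrt N\leq s_0$.

If $\EE_{i-1}k(W)\leq1+\eta$, then $k(\theta p_{i-1})$ and $\ell(\theta q_{i-1})$ are at most $1-4\eta$, and Theorem \ref{t Jensen} gives
$$\EE_{i-1}\,m(\theta p_i,\theta q_i)\geq m(\theta p_{i-1},\theta q_{i-1})-\eta/N .$$
By \eqref{eq conc} and Markov's inequality, the opposite event has probability at most $\|A\|/(r\eta)$. On it the same inequality holds with $2$ in place of $\eta/N$, because $m$ is $1$-Lipschitz in each variable. Taking expectations and summing over $i$, we obtain
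$$m(\theta p,\theta q_0)\leq\EE\,m(\theta W,\theta F(W))+\eta+\frac{2N\|A\|}{r\eta}.$$
The norms of $W$ and $F(W)$ are at most $k(W)$, whose mean is one. Hence, by \eqref{eq m boundary} and \eqref{eq conc},
$$\EE\,m(\theta W,\theta F(W))\leq\EE\,m(W,F(W))+10\eta\leq\frac{2\|A\|}r+10\eta .$$
Finally $m(p,q_0)\leq m(\theta p,\theta q_0)+10\eta\leq22\eta$, and $\eta$ is arbitrarily small.
\end{proof}

In finite dimension concentration is not available, but volume is, and convexity is then unnecessary. The use of Lipschitz extensions and Jacobians for this problem appears in \cite{NT}. Assembling the extensions by means of John's decomposition is a device from the theory of filling volumes (compare \cite{BI,Iv}).

We recall John's theorem (see \cite{Ball}). Let $Y$ be an $n$-dimensional normed space, and let $|\cdot|$ be the Euclidean norm whose ball is the ellipsoid of maximal volume in $\BB_Y$. Then $\|\cdot\|\leq|\cdot|$, and there are finitely many vectors $v_i$ and numbers $c_i>0$ such that $|v_i|=1$, each functional $\langle\cdot,v_i\rangle$ has norm one in $Y^*$, and
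$$\sum_ic_i\langle b,v_i\rangle v_i=b\quad(b\in Y),\qquad\sum_ic_i=n .$$
By the Cauchy--Schwarz inequality, $|\sum_ic_it_iv_i|^2\leq\sum_ic_it_i^2$ for all scalars $t_i$.

We also use three facts from \cite[Chapters IV and VI]{HW}. The boundary of a non-empty bounded open subset of $\RR^n$ has topological dimension $n-1$. If $n\geq2$ and $C\subset\RR^n$ is compact with connected complement, then every continuous map from $C$ to the sphere $S^{n-1}$ is null-homotopic. If $b$ lies in a bounded component of the complement of a compact set $C\subset\RR^n$, then $y\mapsto(y-b)/|y-b|$ is not null-homotopic on $C$.

\begin{proposition}\label{p finite}
Let $U\subset X$ and $V\subset Y$ be non-empty bounded open sets in normed spaces. Suppose that $X$ is finite-dimensional and $U$ is connected. Then every surjective isometry $\Delta:\partial U\to\partial V$ extends to a surjective affine isometry from $X$ onto $Y$.
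\end{proposition}

\begin{proof}
The set $V$ lies in the convex hull of the compact set $\partial V$, so it is totally bounded and $Y$ is finite-dimensional. Since the two boundaries are homeomorphic, $X$ and $Y$ have the same dimension $n$. The case $n=1$ is clear, so let $n\geq2$. Equip both spaces with their John Euclidean structures and the associated volumes. Let $\widehat U$ be the complement of the unbounded component of $X\setminus\partial U$, and define $\widehat V$ likewise.

Each function $\langle\Delta(\cdot),v_i\rangle$ is $1$-Lipschitz on $\partial U$ for the Euclidean norm of $X$. Extend it to a function $h_i$ on $X$ with the same property. The Lipschitz map $H=\sum_ic_ih_iv_i$ extends $\Delta$. Almost everywhere, the Hilbert--Schmidt norm of its derivative satisfies
$$\|DH\|_{HS}^2\leq\sum_ic_i|\nabla h_i|^2\leq n .$$
Thus $|\det DH|\leq1$, with equality only where $DH$ is orthogonal.

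We claim that $H(\widehat U)\supseteq\widehat V$. Otherwise $H(\widehat U)$ misses a point $b$ in a bounded component of $Y\setminus\partial V$. The map $(H-b)/|H-b|$ is null-homotopic on $\widehat U$, and hence on $\partial U$. As $\Delta$ is a homeomorphism, this contradicts the third fact above. Now the area formula gives
$$\vol\widehat V\leq\vol H(\widehat U)\leq\int_{\widehat U}|\det DH|\leq\vol\widehat U .$$
The same argument for $\Delta^{-1}$ shows that equality holds throughout. Therefore $DH$ is orthogonal almost everywhere in $\widehat U$, and $H$ is Euclidean $1$-Lipschitz on each ball contained in $U$. Moreover $\vol H(G)=\vol G$ for every open set $G\subseteq U$, because $H$ increases the volume of neither $G$ nor $\widehat U\setminus G$.

Suppose that the open Euclidean balls of radius $|a-a'|/2$ about two distinct points $a,a'$ lie in $U$. These balls are disjoint, and $H$ maps them into the balls of the same radius about $H(a)$ and $H(a')$. Comparing volumes, we get $|H(a)-H(a')|\geq|a-a'|$. So $H$ is locally a Euclidean isometry on $U$. By connectedness it agrees on $\overline U$ with a single affine bijection $T:X\to Y$, which extends $\Delta$. Every vector of $X$ is a multiple of the difference of two points of $\partial U$, so the linear part of $T$ preserves the original norms.
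\end{proof}

We are ready for the principal result.

\begin{theorem}\label{t main}
Let $K$ and $L$ be bounded convex bodies in real normed spaces $X$ and $Y$. Every surjective isometry $\Delta:\partial K\to\partial L$ has a unique extension to a surjective affine isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
Uniqueness holds because the affine hull of $\partial K$ is $X$. If one of the spaces is finite-dimensional, apply Proposition \ref{p finite} to $\Delta$ or to $\Delta^{-1}$. Otherwise we may assume $(\mathcal A)$, by Lemma \ref{l ultra}. Proposition \ref{p infinite}, applied to $\Delta$ and to $\Delta^{-1}$, gives the two hypotheses of Lemma \ref{l criterion}.
\end{proof}

When $K=\BB_X$ and $L=\BB_Y$, the extension preserves the centres and is therefore linear. This recovers the Mazur--Ulam property for every Banach space. In fact the target need not be known to be a sphere, nor even to bound a convex set.

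\begin{corollary}\label{c sphere}
Let $X$ and $Y$ be normed spaces, and let $V$ be a non-empty bounded open subset of $Y$. Every surjective isometry $\Delta:S(X)\to\partial V$ extends to a surjective affine isometry from $X$ onto $Y$. In particular, $V$ is an open ball of radius one.
\end{corollary}

\begin{proof}
Let $L$ be the closed convex hull of $\partial V$. It has diameter $2$ and contains $V$. Each point $\Delta(x)$ is at distance $2$ from $\Delta(-x)\in L$, so it cannot be an interior point of $L$. Thus $V$ is open and relatively closed in the connected set $\inte L$. Hence $V=\inte L$ and $\partial V=\partial L$, and Theorem \ref{t main} applies.
\end{proof}

\begin{remark}\label{r final}
Boundedness cannot be dropped from Theorem \ref{t main}. In $\ell_\infty^2$, the map $(t,0)\mapsto(t,|t|)$ is a non-affine isometry from the boundary of a half-plane onto the boundary of a convex cone. Nor can surjectivity be dropped. If $g:S(X)\to[-1,1]$ is $1$-Lipschitz and is not the restriction of an affine function, then $x\mapsto(x,g(x))$ is a non-affine isometry from $S(X)$ into $S(X\oplus_\infty\RR)$. Connectedness is needed in Proposition \ref{p finite}, as one sees by taking two small squares far apart on a horizontal line in $\ell_\infty^2$ and moving one of them slightly upwards.

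Proposition \ref{p finite} and Corollary \ref{c sphere} suggest that Theorem \ref{t main} might hold for all bounded connected open sets. We have not been able to decide this in infinite dimension, where our proof uses convexity at several points, notably in Proposition \ref{p aligned} and in the first step of Lemma \ref{l cycle}.
\end{remark}

\end{document}
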